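\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{{\sf g}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}

\title{Every linear inequality for Kronecker coefficients with an active descent is a stability theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive exact identities between Kronecker coefficients from the linear inequalities satisfied by the nonzero ones. To such an inequality and an active descent of its coefficients we attach a canonical triple of partitions $\rho$, all of whose multiples have coefficient one. Adding $\rho$ to an arbitrary triple does not change its Kronecker coefficient once a single difference of consecutive rows reaches the normalized slack in the inequality. The theorem applies to every nontrivial facet of the Kronecker cone, and its bound cannot be lowered in general. As a consequence, every nonzero Kronecker coefficient equals that of a triple in which any two consecutive rows can be averaged without leaving the cone. One special case sharpens the stability theorems of Vallejo and of Pak and Panova. We also prove that on every face of the cone, regular or not, the Kronecker coefficients count the invariants of a linear representation of a simply connected semisimple group.
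\end{abstract}

\section{Introduction}

For partitions $\la,\mu,\nu$ of $n$, the Kronecker coefficient
\[
\g(\la,\mu,\nu)=\langle\chi^\la\otimes\chi^\mu,\chi^\nu\rangle
\]
is a structure constant of the character ring of the symmetric group. These numbers have been studied since Murnaghan~\cite{mur}. There has been notable recent progress, including a proof of Saxl's conjecture~\cite{oai} and a positive rule when one partition has two rows~\cite{lp}. Exact statements that hold for arbitrary shapes remain scarce.

Two lines of work do produce statements about arbitrary shapes. The first is \emph{stability}. Murnaghan observed that the coefficients become constant when the triple $((1),(1),(1))$ is added repeatedly. Vallejo~\cite[Theorem 10.2]{val}, using his diagrammatic method, and Pak and Panova~\cite{pp} proved the same for $((1^i),(1^i),(i))$, with explicit thresholds. Many more stable triples were found by Manivel~\cite{man} and Stembridge~\cite{ste}. By~\cite{ste,ss}, a triple is stable exactly when all its multiples have coefficient one.

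The second line concerns the \emph{linear inequalities} satisfied by the triples with nonzero coefficient. For bounded lengths they define the Kronecker cone, which also solves the one-body quantum marginal problem for pure states of three parties~\cite{kly}. Its facets are described by geometric conditions in~\cite{res,vw,bdr}. An inequality only tells us that certain coefficients vanish.

Our main result, Theorem~\ref{main}, turns the second kind of statement into the first. Suppose that
\[
y(\la,\mu,\nu)=\sum_j x_j\la_j+\sum_j x'_j\mu_j+\sum_j x''_j\nu_j
\]
is nonnegative whenever $\g(\la,\mu,\nu)>0$. Suppose that $x_i>x_{i+1}$, and that $y$ vanishes at some triple with nonzero coefficient and $\la_i>\la_{i+1}$. We show that there is a canonical stable triple $\rho$ such that, for \emph{every} triple $\theta=(\la,\mu,\nu)$,
\begin{equation}\label{intro}
\la_i-\la_{i+1}\ \ge\ \left\lfloor\frac{y(\theta)}{x_i-x_{i+1}}\right\rfloor
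\quad\Longrightarrow\quad \g(\theta+N\rho)=\g(\theta)\ \text{ for all }N\ge0.
\end{equation}
No information about the inequality is needed beyond these hypotheses. Up to interchanging the three partitions, they hold for every nontrivial facet (Corollary~\ref{facets}). This leads to a reduction valid for all Kronecker coefficients (Theorem~\ref{reduce}). Applied to Dvir's inequality $\nu_1\le|\la\cap\mu|$, the theorem replaces the depth $n-\nu_1$ in the threshold of Pak and Panova by $|\la\cap\mu|-\nu_1$, and it contains Vallejo's theorem (Corollary~\ref{dvir}).

Our second result describes the coefficients at which an inequality is an equality. On each face of the cone they form the multigraded Hilbert function of a ring $\C[W]^S$, with $S$ simply connected and semisimple and $W$ a linear representation (Theorem~\ref{faces}). The proof attaches to every inequality a least one-parameter subgroup that certifies it (Theorem~\ref{least}).

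The closest earlier work on the triples $\rho$ is that of Belkale~\cite{bel}, Belkale and Kiers~\cite{bk} and Kiers~\cite{kie}. They construct rigid extremal rays on regular facets of eigenvalue and branching cones, and split these rays off the facet. Our triples play the role of their rays of ``type~I''. Those results concern points of the facet, whereas~\eqref{intro} is an identity of multiplicities at any distance from it. Reduction to a Levi subgroup on regular faces is due to Ressayre~\cite{res2}; see also~\cite{man}. Theorem~\ref{faces} treats all faces and removes the torus from the reduced problem. Our tools are the Hessian and the Jacobian of classical invariant theory, the optimal one-parameter subgroups of Kempf~\cite{kem} and Kirwan~\cite{kir}, and Luna's slice theorem~\cite{lun}. We do not obtain a positive rule for general Kronecker coefficients, nor a list of all the triples $\rho$.

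Section~\ref{s2} fixes the notation. Section~\ref{s3} contains the proof of the main theorem. In Section~\ref{s4} we apply it to arbitrary facets and arbitrary triples, and in Section~\ref{s5} to particular inequalities. Sections~\ref{s6} and~\ref{s7} deal with the faces.

\section{Triples and highest weight vectors}\label{s2}

We fix positive integers $a,b,c$ throughout.

\begin{notation}
A \emph{weight} is an element $\theta=(\la,\mu,\nu)$ of $\Z^a\times\Z^b\times\Z^c$. It is a \emph{triple of size $n$} if $\la,\mu,\nu$ are partitions of $n$. We put $\g(\theta)=0$ for weights that are not triples. A \emph{simple root} $\alpha$ is a weight with one component equal to some $e_i-e_{i+1}$ and the other two equal to zero. The \emph{gap} $m_\alpha(\theta)$ is the corresponding difference $\la_i-\la_{i+1}$, $\mu_i-\mu_{i+1}$ or $\nu_i-\nu_{i+1}$. It is linear in $\theta$, and $m_\alpha(\alpha)=2$.
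\end{notation}

Let $R$ be the symmetric algebra of $\C^a\otimes\C^b\otimes\C^c$. It is a polynomial ring on which $GL_a\times GL_b\times GL_c$ acts. Each simple root gives a raising operator $E_\alpha$ and a lowering operator $F_\alpha$. These are derivations of $R$ that preserve the degree. Let $H(\theta)$ be the space of elements of weight $\theta$ killed by all the $E_\alpha$. By Schur--Weyl duality,
\[
\dim H(\theta)=\g(\theta).
\]
The operators $E_\beta$ and $F_\alpha$ commute for $\beta\ne\alpha$. If $f\in H(\theta)$ and $m=m_\alpha(\theta)$, then
\begin{equation}\label{sl2}
E_\alpha F_\alpha f=mf,\qquad E_\alpha F_\alpha^2f=2(m-1)F_\alpha f .
\end{equation}

The nonzero elements of the spaces $H(\theta)$ are the \emph{highest weight vectors}, that is, the eigenvectors of the Borel subgroup. This group is connected, so every factor of a highest weight vector is again a highest weight vector. The algebra $\bigoplus_\theta H(\theta)$ is a finitely generated domain. Hence the triples with $\g(\theta)>0$ span a polyhedral cone $K$ over $\Q$, the \emph{Kronecker cone}, and each point of $K$ has a positive multiple with nonzero coefficient.

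\begin{definition}
An \emph{inequality} is a rational linear form $y$ on weights that is nonnegative on $K$. A simple root $\alpha$ is a \emph{descent} of $y$ if $y(\alpha)>0$. The descent is \emph{active} if there is a triple $\theta$ with
\begin{equation}\label{active}
\g(\theta)>0,\qquad y(\theta)=0,\qquad m_\alpha(\theta)>0.
\end{equation}
\end{definition}

Inequalities will be used in only one way: if $y(\theta)<0$, then $H(\theta)=0$.

\section{The stability theorem}\label{s3}

In this section we prove the main result. We first find an irreducible highest weight vector whose gap at $\alpha$ is one. We then bound from below the power of it that divides any other highest weight vector.

\begin{theorem}\label{main}
Let $\alpha$ be an active descent of an inequality $y$. Among the triples satisfying~\eqref{active} there is exactly one of least size, which we denote by $\rho=\rho_\alpha$. It has the following properties.
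\begin{enumerate}
\item[(1)] $m_\alpha(\rho)=1$, and $m_\beta(\rho)=0$ for every other descent $\beta$ of $y$.
\item[(2)] $\g(N\rho)=1$ for all $N\ge0$.
\item[(3)] Let $\theta$ be any triple and let $m=m_\alpha(\theta)$. If $k$ is an integer with $0\le k\le m$ and $y(\theta)<(k+1)\,y(\alpha)$, then
\[
\g(\theta)=\g\bigl(\theta-(m-k)\rho\bigr).
\]
\item[(4)] If $\theta$ is any triple with $m_\alpha(\theta)\ge\lfloor y(\theta)/y(\alpha)\rfloor$, then $\g(\theta+N\rho)=\g(\theta)$ for all $N\ge 0$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{prime}
Let $y$ be an inequality, and let $p\in H(\rho)$ be irreducible in $R$, with $y(\rho)=0$. Then the sum of the gaps $m_\alpha(\rho)$ over all descents $\alpha$ of $y$ is at most one.
\end{lemma}

\begin{proof}
Note first that if $m_\alpha(\rho)>0$, then $p$ does not divide $F_\alpha p$. Indeed, $F_\alpha p$ is nonzero by~\eqref{sl2}, and it has the same degree as $p$ but a different weight.

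Suppose that a descent $\alpha$ has $m=m_\alpha(\rho)\ge2$. Consider the Hessian
\[
u=m\,p\,F_\alpha^2p-(m-1)(F_\alpha p)^2 .
\]
It is killed by $E_\beta$ for $\beta\neq\alpha$, and by $E_\alpha$ because of~\eqref{sl2}. So $u\in H(2\rho-2\alpha)$. Since $y(2\rho-2\alpha)<0$, we have $u=0$. Then $p$ divides $(F_\alpha p)^2$, which is impossible.

Suppose now that two distinct descents have $m_\alpha(\rho)=m_\beta(\rho)=1$. Let $e=-m_\alpha(\beta)=-m_\beta(\alpha)\in\{0,1\}$, and put
\[
u=p\,(F_\alpha F_\beta p+F_\beta F_\alpha p)-(2+e)(F_\alpha p)(F_\beta p).
\]
We have $E_\alpha F_\alpha F_\beta p=(1+e)F_\beta p$ and $E_\alpha F_\beta F_\alpha p=F_\beta p$. Hence $E_\alpha u=0$, and by symmetry $E_\beta u=0$. The other raising operators kill each term. So $u\in H(2\rho-\alpha-\beta)=0$. Then $p$ divides $(F_\alpha p)(F_\beta p)$, which is again impossible.
\end{proof}

\begin{notation}\label{jac}
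Let $p\in H(\rho)$ be irreducible with $m_\alpha(\rho)=1$, and put $q=F_\alpha p$. As we just saw, $p$ does not divide $q$. For $f\in H(\theta)$ define the Jacobian
\[
Df=p\,F_\alpha f-m_\alpha(\theta)\,qf .
\]
By~\eqref{sl2} we have $Df\in H(\theta+\rho-\alpha)$. The gap of this weight at $\alpha$ is $m_\alpha(\theta)-1$. The operator $D$ satisfies the Leibniz rule on highest weight vectors, and $Dp=0$.
\end{notation}

\begin{lemma}\label{lift}
Let $f\in H(\theta)$ and $0\le r\le m_\alpha(\theta)$. If $p^r$ divides $Df$, then $p^r$ divides $f$.
\end{lemma}

\begin{proof}
Otherwise $f=p^sf_1$ with $s<r$ and $p\nmid f_1$. Then $f_1\in H(\theta-s\rho)$, and
\[
Df=p^sDf_1=p^s\bigl(p\,F_\alpha f_1-(m_\alpha(\theta)-s)\,qf_1\bigr).
\]
Since $m_\alpha(\theta)-s>0$, the last factor is not divisible by $p$. This contradicts $p^r\mid Df$.
\end{proof}

\begin{lemma}\label{divide}
In the situation of Notation~\ref{jac}, let $y$ be an inequality with $y(\rho)=0$ and $y(\alpha)>0$. Let $f\in H(\theta)$ and $m=m_\alpha(\theta)$. If $0\le k\le m$ and $y(\theta)<(k+1)y(\alpha)$, then $p^{m-k}$ divides $f$.
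\end{lemma}

\begin{proof}
We use induction on $k$. The weight $\theta'=\theta+\rho-\alpha$ of $Df$ satisfies $y(\theta')<k\,y(\alpha)$ and $m_\alpha(\theta')=m-1$. If $k=0$, then $Df=0$. If $k>0$, then by induction $Df$ is divisible by $p^{(m-1)-(k-1)}$. In both cases $p^{m-k}$ divides $Df$, and Lemma~\ref{lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a highest weight vector whose weight satisfies~\eqref{active}, and factor it into irreducibles. The form $y$ is nonnegative on the weights of the factors, so it vanishes on each of them. At least one factor $p$ has positive gap at $\alpha$. Let $\rho$ be its weight. Lemma~\ref{prime} gives (1).

By Lemma~\ref{divide} with $k=0$, the polynomial $p$ divides every highest weight vector whose weight satisfies~\eqref{active}. Thus $\rho$ is the only such weight of least size.

Under the hypotheses of (3), multiplication by $p^{m-k}$ is an injection of $H(\theta-(m-k)\rho)$ into $H(\theta)$. It is onto by Lemma~\ref{divide}. This proves (3). Part (2) is the case $\theta=N\rho$, $k=0$. For (4), apply (3) to $\theta+N\rho$ with $k=m_\alpha(\theta)$.
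\end{proof}

\section{Reduction of arbitrary Kronecker coefficients}\label{s4}

We now show that active descents exist on all nontrivial facets, and use them to reduce any triple.

\begin{corollary}\label{facets}
Let $y$ be an inequality that does not vanish on all triples. Suppose that $y(\theta)=0$ for some $\theta\in K$ whose gaps and last parts $\la_a,\mu_b,\nu_c$ are all positive. Then $y$ has an active descent, so Theorem~\ref{main} applies to it.
\end{corollary}

\begin{proof}
A multiple of $\theta$ shows that every descent is active. Write $y=(x,x',x'')$. If there is no descent, these three vectors are weakly increasing. With $n=|\la|$ we get
\[
0=y(\theta)\ge n(x_1+x_1'+x_1'')=n\,y((1),(1),(1))\ge0 .
\]
All parts of $\theta$ are positive, so $x,x',x''$ are constant, and $x_1+x_1'+x_1''=0$. Then $y$ vanishes on all triples, a contradiction.
\end{proof}

When $K$ has the full dimension $a+b+c-2$, this covers every facet except those given by the vanishing of a gap or of a last part. These are the facets we call \emph{nontrivial}.

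\begin{corollary}\label{onface}
Let $J$ be the set of active descents of an inequality $y$. For every triple $\theta$ with $y(\theta)\ge0$,
\[
\g(\theta)=\g\Bigl(\theta-\sum_{\alpha\in J}\max\Bigl\{0,\ m_\alpha(\theta)-\Bigl\lfloor \frac{y(\theta)}{y(\alpha)}\Bigr\rfloor\Bigr\}\rho_\alpha\Bigr).
\]
In particular, if $y(\theta)=0$, all the gaps in $J$ can be closed at once.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main}(3) to the elements of $J$ in turn. Subtracting $\rho_\alpha$ changes neither the value of $y$ nor the other gaps in $J$.
\end{proof}

The next statement does not refer to any particular inequality. Observe that $\theta-\frac12m_\alpha(\theta)\alpha$ is obtained from $\theta$ by replacing two consecutive rows by their average. We call $\theta$ \emph{reduced} if this point lies in $K$ for every simple root $\alpha$.

\begin{theorem}\label{reduce}
Every triple $\theta$ with $\g(\theta)>0$ can be written as
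\[
\theta=\theta_0+\rho^{(1)}+\dots+\rho^{(r)},\qquad r\ge0,
\]
where $\theta_0$ is a reduced triple, $\g(\theta)=\g(\theta_0)$, and $\g(N\rho^{(j)})=1$ for all $N$ and $j$.
\end{theorem}

\begin{proof}
Suppose that $\theta-\frac m2\alpha\notin K$, where $m=m_\alpha(\theta)$. Let $t$ be the largest number such that $\theta-t\alpha\in K$. Then $0\le t<m/2$. Since $K$ is polyhedral, some inequality $y$ satisfies $y(\theta-t\alpha)=0$ and $y(\alpha)>0$. The gap of $\theta-t\alpha$ at $\alpha$ is $m-2t>0$, so the descent $\alpha$ is active. Moreover $y(\theta)=t\,y(\alpha)$. By Theorem~\ref{main}(3),
\[
\g(\theta)=\g\bigl(\theta-(m-\lfloor t\rfloor)\rho_\alpha\bigr).
\]
Since $m-\lfloor t\rfloor\ge1$, we conclude by induction on the size.
\end{proof}

\section{Some applications}\label{s5}

In this section we apply Theorem~\ref{main} to known inequalities. The following observation identifies the triples $\rho_\alpha$. If $\sigma$ satisfies~\eqref{active} and $m_\alpha(\sigma)=1$, then $\g(\sigma-\rho_\alpha)>0$ by Theorem~\ref{main}(3). If one component of $\sigma$ is a single column, this forces $\sigma=\rho_\alpha$, because a column is not the sum of two nonzero partitions.

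\begin{corollary}\label{dvir}
Let $\la,\mu,\nu$ be partitions of $n$ and let $i\ge1$. If
\begin{equation}\label{thr}
\min\{\la_i,\mu_i\}-\max\{\la_{i+1},\mu_{i+1}\}\ \ge\ |\la\cap\mu|-\nu_1,
\end{equation}
then for all $N\ge0$
\[
\g\bigl(\la+(N^i),\ \mu+(N^i),\ \nu+(Ni)\bigr)=\g(\la,\mu,\nu).
\]
\end{corollary}

\begin{proof}
Take $a=b=c>\max\{n,i\}$. Dvir~\cite{dvi} proved that $\g(\la,\mu,\nu)>0$ implies $\nu_1\le|\la\cap\mu|$. So for each $I\subseteq\{1,\dots,a\}$ the form
\[
y_I=\sum_{j\in I}\la_j+\sum_{j\notin I}\mu_j-\nu_1
\]
is an inequality. Let $\alpha$ be the root with $m_\alpha=\la_i-\la_{i+1}$. If $i\in I$ and $i+1\notin I$, then $y_I(\alpha)=1$. The triple $((1^i),(1^i),(i))$ satisfies~\eqref{active}, so it equals $\rho_\alpha$.

For $j\ne i,i+1$, put $j$ in $I$ exactly when $\la_j\le\mu_j$. Then
\[
y_I(\la,\mu,\nu)=|\la\cap\mu|-\min\{\la_i,\mu_i\}-\min\{\la_{i+1},\mu_{i+1}\}+\la_i+\mu_{i+1}-\nu_1 .
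\]
The condition $\la_i-\la_{i+1}\ge y_I(\la,\mu,\nu)$ of Theorem~\ref{main}(4) is therefore~\eqref{thr}.
\end{proof}

The hypothesis of Pak and Panova~\cite{pp} is~\eqref{thr} with $n$ in place of $|\la\cap\mu|$. Vallejo's hypothesis~\cite{val} is that both $\la_i-\la_{i+1}$ and $\mu_i-\mu_{i+1}$ are at least $n-\nu_1$. It also implies~\eqref{thr}. To see this, assume by symmetry that $\la_1+\dots+\la_i\le\mu_1+\dots+\mu_i$. For the set $I$ chosen above we then have $y_I\le y_{\{1,\dots,i\}}\le n-\nu_1\le\la_i-\la_{i+1}$.

\begin{example}
The bound in Theorem~\ref{main}(4) is attained for every value $k\ge1$ of the slack. Take $y=y_{\{1\}}$, so that $\rho=((1),(1),(1))$, and let $p$ span $H(\rho)$. Let $f$ span $H((2,1),(2,1),(2,1))$. It is not divisible by $p$, because $\g((1^2),(1^2),(1^2))=0$. Hence $f^k$ is not divisible by $p$ either. If all three components of $\theta$ equal $(2k-1,k)$, it follows that $\g(\theta+\rho)>\g(\theta)$. Here $y(\theta)=k$ and the gap is $k-1$.
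\end{example}

\begin{example}
Let $a=bc$. Choose weakly decreasing rational vectors $u\in\Q^b$ and $v\in\Q^c$, and let $s_1\ge\dots\ge s_{bc}$ be the numbers $u_j+v_l$. If $\g(\la,\mu,\nu)>0$, then $(\mu,\nu)$ is a weight of the Schur module $S_\la(\C^b\otimes\C^c)$. Hence
\[
y=s\cdot\la-u\cdot\mu-v\cdot\nu
\]
is an inequality. Suppose that $s_i>s_{i+1}$. The pairs $(j,l)$ with $u_j+v_l\ge s_i$ form the diagram of a partition $\pi$ of $i$. The triple $((1^i),\pi,\pi')$ satisfies~\eqref{active}, so it is the corresponding $\rho$. Its stability is known; see~\cite{man}. Theorem~\ref{main} shows that the coefficients are constant from the point where $\la_i-\la_{i+1}\ge\lfloor y(\theta)/(s_i-s_{i+1})\rfloor$.
\end{example}

\begin{example}
Let $(a,b,c)=(4,2,2)$. One of Bravyi's inequalities~\cite{bra,kly} is
\[
y=\la_1-\la_3-\mu_2+\nu_2 .
\]
It has three descents, each with $y(\alpha)=1$. The corresponding triples are
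\[
\begin{array}{c|c}
\text{gap}&\rho_\alpha\\ \hline
\la_1-\la_2&((2,1,1),(2,2),(3,1))\\
\la_2-\la_3&((1,1),(1,1),(2))\\
\mu_1-\mu_2&((1,1,1),(2,1),(2,1))
\end{array}
\]
Indeed, each listed triple satisfies~\eqref{active}, with gap one at its own descent and zero at the other two. Its difference with $\rho_\alpha$ is thus a triple of size at most $3$ with $\la_1=\la_3$ and $\mu_1=\mu_2$, and such a triple is zero. Adding any of the three leaves $\g(\theta)$ unchanged once the corresponding gap of $\theta$ is at least $y(\theta)$.
\end{example}

\section{The least coweight of an inequality}\label{s6}

This section concerns an arbitrary graded representation. We return to Kronecker coefficients in the next one.

\begin{notation}
Let $G$ be a connected, simply connected, semisimple complex group, with maximal torus $T$, simple roots $\alpha_i$ and fundamental weights $\omega_i$. Let $V=V_1\oplus\dots\oplus V_r$ be a sum of nonzero finite-dimensional $G$-modules. The torus $Z=(\C^*)^r$ scales the summands, and so grades $\C[V]$ by multidegree. We call $z\in\Q^r$ \emph{valid} if $z\cdot d\ge0$ whenever $\C[V]^G_d\neq0$.

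A \emph{coweight} $h$ is a rational multiple of a one-parameter subgroup of $G$, and $|h|$ is its Killing norm. It defines a parabolic subgroup $P(h)=L(h)\ltimes U(h)$, whose Lie algebra is the sum of the nonnegative eigenspaces of $h$. Let $z+h$ be the operator that acts on $V_j$ as $z_j+h$. The sums of its eigenspaces with nonnegative, zero and positive eigenvalue are denoted by $V^{\ge}(h)$, $V^0(h)$ and $V^{>}(h)$. In expressions such as $s^{z+h}$ it is understood that denominators have been cleared.

The space $V^\ge(h)$ is stable under $P(h)$. Hence it does not change when $h$ is conjugated by $P(h)$, and $G\cdot V^\ge(h)$ is closed. We say that $h$ \emph{covers} if $G\cdot V^\ge(h)=V$.
\end{notation}

\begin{lemma}\label{hm}
The vector $z$ is valid if and only if some coweight covers.
\end{lemma}

\begin{proof}
Let $h$ cover and let $0\ne f\in\C[V]^G_d$. Choose $v\in V^\ge(h)$ with $f(v)\neq0$. Then $f(s^{z+h}v)=s^{z\cdot d}f(v)$ has a limit as $s\to0$, so $z\cdot d\ge0$.

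Conversely, let $z$ be valid. We may assume that it is integral. Let $G\times\C^*$ act on $V\oplus\C$ by $(g,s)(v,w)=(s^zgv,sw)$. By validity, no invariant involves $w$. So the orbit closure of $(v,1)$ meets that of $(v,0)$, and hence meets $V\oplus0$. The Hilbert--Mumford criterion~\cite[Theorem 1.4]{kem} says that a closed stable set met by an orbit closure is reached along a one-parameter subgroup. Let $(h,m)$ be such a subgroup. Then $m>0$ and $v\in V^\ge(h/m)$. Only finitely many subspaces $V^\ge(h)$ arise from coweights of $T$. Since $V$ is irreducible, one of these coweights covers.
\end{proof}

\begin{theorem}\label{least}
Let $z$ be valid. There is a dominant covering coweight $h$ of $T$ with the following properties, where $I=\{i\mid\alpha_i(h)>0\}$.
\begin{enumerate}
\item[(1)] The map $\pi\colon G\times_{P(h)}V^\ge(h)\to V$, $[g,v]\mapsto gv$, is birational.
\item[(2)] For each $i\in I$ there is $d_i\in\Z_{\ge0}^r$ such that $\omega_i(h)=-z\cdot d_i$.
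\item[(3)] Every dominant covering coweight $h'$ satisfies $\omega_i(h')\ge\omega_i(h)$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The covering coweights of $T$ form a finite union of rational polyhedra, stable under the Weyl group. Let $h$ be a dominant one of least norm. We write $P$, $L$, $V^0$, $V^>$ for the objects attached to $h$, and $E=V^\ge(h)$. Let $Y$ be the union of the sets $G\cdot V^\ge(h')$ with $|h'|<|h|$. It is a proper closed $G$-stable subset of $V$, so it does not contain $E$.

Fix $v\in E\setminus Y$, with component $v_0$ in $V^0$. Following Kempf and Kirwan, we show that
\begin{equation}\label{fibre}
\pi^{-1}(w)\text{ is a single point for every }w\in v_0+V^> .
\end{equation}
Suppose that $w\in gE$. The group $P\cap gPg^{-1}$ contains a maximal torus. This torus contains a coweight $h_1$ conjugate to $ghg^{-1}$ under $gPg^{-1}$, and it is conjugated into $L$ by some $u\in U(h)$. Then $h_2=uh_1u^{-1}$ commutes with $h$, and $uw\in V^\ge(h_2)$. The latter space is stable under $z+h$, and $uw\in v_0+V^>$. Therefore $v_0\in V^\ge(h_2)$.

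It follows that $v\in V^\ge((1-\varepsilon)h+\varepsilon h_2)$ for small rational $\varepsilon>0$. If $h_2\ne h$, this coweight is shorter than $h$, because $|h_2|=|h|$. As $v\notin Y$, we must have $h_2=h$. Then $gPg^{-1}=P(h_1)=P$, so $g\in P$. This proves~\eqref{fibre}. Taking $w=v$, we see that $\pi$ is bijective over $V\setminus Y$, and (1) follows.

Let $V^\circ$ be the open set over which the proper map $\pi$ has finite fibres. Its complement has codimension at least two. By Zariski's main theorem, $\pi$ is an isomorphism over $V^\circ$. By~\eqref{fibre} we have $v_0\in V^\circ$.

For $i\in I$, let $M_i$ be the irreducible module of highest weight $\omega_i$, with highest weight vector $e_i$. The line $\C e_i$ is stable under $P$. So $[g,v]\mapsto \C ge_i$ defines a morphism $V^\circ\to\mathbb P(M_i)$, which is $G$-equivariant and $Z$-invariant. Represent it by a polynomial map $p_i\colon V\to M_i$ whose coordinates have no common factor. Then $p_i$ has no zero on $V^\circ$, and it is unique up to a scalar. Since $G$ has no characters, $p_i$ is $G$-equivariant. It is also homogeneous, of some multidegree $d_i$. On $E$ we can write
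\begin{equation}\label{fi}
p_i=f_i\,e_i,\qquad f_i\in\C[E].
\end{equation}
The point $v_0$ is fixed by $s^{z+h}$, and $f_i(v_0)\neq0$. Hence $z\cdot d_i+\omega_i(h)=0$, which is (2).

Let $h'$ be dominant and covering, and let $i\in I$. Choose $v'\in V^\ge(h')$ with $p_i(v')\ne0$. The vector $p_i(s^{z+h'}v')=s^{z\cdot d_i}s^{h'}p_i(v')$ has a limit as $s\to0$. The largest eigenvalue of $h'$ on $M_i$ is $\omega_i(h')$. Therefore $\omega_i(h')\ge-z\cdot d_i=\omega_i(h)$.

It remains to treat the other indices. Write $h'-h=\sum_k u_k\alpha_k^\vee$, so that $u_k=\omega_k(h'-h)$. For $j\notin I$ we have $\alpha_j(h)=0$, and so
\[
\sum_{k\notin I}\alpha_j(\alpha_k^\vee)\,u_k=\alpha_j(h')-\sum_{i\in I}\alpha_j(\alpha_i^\vee)\,u_i\ \ge\ 0 .
\]
The inverse of a Cartan matrix of finite type has nonnegative entries. Thus $u_k\ge0$ for $k\notin I$ as well, and (3) is proved.
\end{proof}

\section{Kronecker coefficients on a face}\label{s7}

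We need the following consequence of Luna's slice theorem~\cite[III.1]{lun}. Let a reductive group $\Gamma$ act on a smooth irreducible affine variety $X$ with only constant invariants, and let $t$ lie in the unique closed orbit. Then the stabilizer $\Gamma_t$ is reductive, and $X\cong\Gamma\times_{\Gamma_t}W$ for some $\Gamma_t$-module $W$.

\begin{theorem}\label{slice}
Let $z\neq0$ be valid. There are a connected, simply connected, semisimple subgroup $S\subseteq G$ and an $S$-module $W$, graded by $\Q^r$ and with $\dim W<\dim V$, such that
\[
\bigoplus_{z\cdot d=0}\C[V]^G_d\ \cong\ \C[W]^S
\]
as graded algebras. The group $S$ may be trivial.
\end{theorem}

\begin{proof}
We keep the notation of the previous proof. If all the $p_i$ are nonzero at $w$, their values determine the coset $gP$ for every point $[g,v]$ of $\pi^{-1}(w)$. So $V^\circ$ is exactly the set where no $p_i$ vanishes. By Theorem~\ref{least}(2), the polynomials $f_i$ of~\eqref{fi} are invariant under $s^{z+h}$. Hence they depend only on the component in $V^0$. We obtain
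\begin{equation}\label{open}
V^\circ\cong G\times_P(X\times V^>),\qquad X=\Bigl\{v\in V^0\Bigm|\prod_{i\in I}f_i(v)\ne0\Bigr\}.
\end{equation}
The variety $X$ is smooth, irreducible, affine and stable under $L\times Z$.

Let $A$ be the algebra on the left in the statement. We claim that restriction gives an isomorphism $A\cong\C[X]^L$. An element of $A$ takes the same value at $v\in E$ as at the component of $v$ in $V^0$. As $G\cdot E=V$, restriction is injective. Conversely, by~\eqref{open}, an element of $\C[X]^L$ defines a $G$-invariant function on $V^\circ$. This function extends to $V$, because the complement of $V^\circ$ has codimension at least two. Its multidegrees satisfy $z\cdot d=0$, because $s^{z+h}$ acts trivially on $X$ and $s^h\in L$. The claim is proved.

In particular, $L\times Z$ has only constant invariants on $X$. The elements of $A$ of nonzero multidegree define a $Z$-fixed point of $\operatorname{Spec}A$. The fibre of $X$ over this point contains a unique closed $L$-orbit $Lt$, which must be stable under $Z$. So $Lt$ is the closed orbit of $L\times Z$. Let $\widetilde S$ be the stabilizer of $t$ in $L\times Z$, and let $S$ be its stabilizer in $L$. Both are reductive, and $\widetilde S/S\cong Z$. By Luna's theorem there is an $\widetilde S$-module $W$ with
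\[
X\cong(L\times Z)\times_{\widetilde S}W\cong L\times_SW .
\]
Hence $A\cong\C[W]^S$, compatibly with the action of $Z$.

We now determine the topology of $S$. The space $G\times_L(X\times V^>)\cong G\times_S(W\times V^>)$ is a vector bundle over $G/S$. By~\eqref{open} it is also a bundle over $V^\circ$ with contractible fibre $P/L$. So $G/S$ is homotopy equivalent to $V^\circ$. The complement of $V^\circ$ in $V$ has real codimension at least four, and therefore $\pi_1(G/S)=\pi_2(G/S)=0$. The homotopy sequence of $S\to G\to G/S$ shows that $S$ is connected and simply connected. Being reductive, it is semisimple.

It follows that $\widetilde S$ is connected and that its connected centre is isogenous to $Z$. The weights of this centre give the required grading of $W$ by $\Q^r$. Finally, $\dim W\le\dim V^0$. We have $V^0\ne V$, since the trace of $z+h$ on $V_j$ is $z_j\dim V_j$ and $z\neq0$.
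\end{proof}

\begin{theorem}\label{faces}
Let $y$ be an inequality that does not vanish on all triples. There are a connected, simply connected, semisimple group $S$ and an $S$-module $W$, graded by $\Q^{a+b+c}$, such that
\[
\dim\C[W]^S_\theta=\begin{cases}\g(\theta)&\text{if $\theta$ is a triple with }y(\theta)=0,\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
We use the standard description of flags by chains of linear maps. Put $G_a=\prod_{j\le a}SL_j$ and $Q_a=\bigoplus_{j<a}\operatorname{Hom}(\C^j,\C^{j+1})$, and let
\[
G=G_a\times G_b\times G_c,\qquad V=(\C^a\otimes\C^b\otimes\C^c)^*\oplus Q_a\oplus Q_b\oplus Q_c .
\]
We grade $V$ by the tensor summand and the individual spaces of linear maps. By the Cauchy formula, the coordinate ring of $\operatorname{Hom}(\C^j,\C^{j+1})$ is the sum of the modules $S_{\kappa^j}(\C^j)\otimes S_{\kappa^j}(\C^{j+1})^*$, where $\kappa^j$ runs over the partitions with at most $j$ parts. The coordinate ring of the tensor summand is $R$.

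Consider a component of $R$ of highest weight $(\la,\mu,\nu)$, and put $\kappa^0=\varnothing$ and $\kappa^a=\la$. A $G_a$-invariant exists exactly when each $\kappa^j$ is obtained from $\kappa^{j-1}$ by adding columns of length $j$, and it is then unique up to a scalar. In this case $\la$ determines all the $\kappa^j$, and
\[
|\kappa^j|=\sum_{i\le j}i(\la_i-\la_{i+1})\qquad(j<a).
\]
The same holds for $\mu$ and $\nu$. These numbers and the size of $\theta$ define a linear isomorphism $\theta\mapsto d(\theta)$ from the rational span of the triples onto $\Q^{a+b+c-2}$. The invariants of $G$ occur only in the multidegrees of triples, and $\dim\C[V]^G_{d(\theta)}=\g(\theta)$.

Define $z$ by $z\cdot d(\theta)=y(\theta)$. It is valid and nonzero, so Theorem~\ref{slice} gives the result.
\end{proof}

\end{document}
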